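# Nearly sharp bounds and a cubic error term in Makarov's principle for the Bloch unit ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma_{\mathcal B}^2$ be the supremum of the asymptotic variance over the Bloch unit ball. The known bounds were $0.469<\Sigma_{\mathcal B}^2<0.9$. We prove that $0.7365<\Sigma_{\mathcal B}^2<0.75$. This determines the best constant in Makarov's law of the iterated logarithm for Bloch functions to within one per cent. We also show that the universal integral means spectrum of the Bloch unit ball is $\frac14\Sigma_{\mathcal B}^2|\tau|^2+O(|\tau|^3)$.

## 1. Introduction

Let $\mathcal K$ be the set of holomorphic functions $b$ on the unit disk $\mathbb D$ with $b(0)=0$ and $(1-|z|^2)|b'(z)|\le 1$. Write $m_rw$ for the mean of $w$ over $|z|=r$, and put $L(r)=\log\frac1{1-r^2}$. Define

$$\sigma^2(b)=\limsup_{r\to1}\frac{m_r|b|^2}{L(r)},\qquad \beta_b(\tau)=\limsup_{r\to1}\frac{\log m_r|e^{\tau b}|}{L(r)},$$

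$$C_{\rm LIL}(b)=\operatorname*{ess\,sup}_{\theta}\ \limsup_{r\to1}\frac{|b(re^{i\theta})|}{\sqrt{\log\frac1{1-r}\,\log\log\log\frac1{1-r}}},\qquad \Sigma_{\mathcal B}^2=\sup_{b\in\mathcal K}\sigma^2(b).$$

### Previous results

Ivrii and Kayumov [IK] proved *Makarov's principle*

$$\Sigma_{\mathcal B}^2=\sup_{b\in\mathcal K}C_{\rm LIL}(b)^2=\lim_{\tau\to0}\frac4{|\tau|^2}\sup_{b\in\mathcal K}\beta_b(\tau)\tag{1}$$

and the bound $\Sigma_{\mathcal B}^2<\min(0.9,\Sigma^2)$. Here $\Sigma^2$ is the supremum of $\sigma^2$ over Bergman projections of functions bounded by $1$. Earlier, Pommerenke [P, Theorem 8.10] had obtained the bounds $0.685$ and $1$ for the best LIL constant. To my knowledge, the best bounds until now were therefore

$$0.685^2=0.469\ldots<\Sigma_{\mathcal B}^2<0.9.$$

The other constant satisfies $0.879<\Sigma^2<1$ by [AIPP, H1], and a recent computation of Hedenmalm [H2] gives $\Sigma^2>0.947$.

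### New results

Let

$$B_*=\frac1{\sqrt{1+\sqrt3}}\,\frac{\Gamma(1/3)\Gamma(11/12)}{\Gamma(1/4)}=0.47186\ldots$$

be the Ahlfors–Grunsky constant.

**Theorem A.** We have

$$0.7365<\frac{6\sqrt3}{\pi}B_*^2\ \le\ \Sigma_{\mathcal B}^2\ <\ \frac34.$$

Moreover, every $b\in\mathcal K$ satisfies

$$m_r|b|^2\le\tfrac34L(r)+0.117\quad(0<r<1),\qquad \beta_b(\tau)\le\tfrac15|\tau|^2\quad(\tau\in\mathbb C).$$

This shortens the known interval for $\Sigma_{\mathcal B}^2$ from length $0.43$ to length less than $0.0135$. By (1),

$$0.8582<\sup_{b\in\mathcal K}C_{\rm LIL}(b)<\frac{\sqrt3}2=0.8660\ldots$$

Together with [AIPP], Theorem A also makes the inequality $\Sigma_{\mathcal B}^2<\Sigma^2$ quantitative: the difference exceeds $0.129$.

The second theorem sharpens Makarov's principle itself.

**Theorem B.** For $0<r<1$,

$$\Sigma_{\mathcal B}^2L(r)\le\max_{b\in\mathcal K}m_r|b|^2\le\Sigma_{\mathcal B}^2L(r)+6.\tag{2}$$

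There is an absolute constant $C$ such that, for all $\tau\in\mathbb C$,

$$-|\tau|^3\le\sup_{b\in\mathcal K}\beta_b(\tau)-\tfrac14\Sigma_{\mathcal B}^2|\tau|^2\le C|\tau|^3.\tag{3}$$

The proofs of Theorems A and B do not use (1). The exact value of $\Sigma_{\mathcal B}^2$ remains open. Our gap below $3/4$ comes from compactness and is not explicit.

### Method and credit

The upper bound in [IK] estimates averages of $u=(1-|z|^2)^2|b'|^2$ over a fixed hyperbolic disk. We instead add to $u$ the hyperbolic Laplacian of a bounded function. This leaves its asymptotic mean unchanged, and we bound the sum pointwise. The input is a coefficient inequality of Bonk [B], which is also used in [IK]. The viewpoint is close to Lyons's use of hyperbolic Brownian motion [L].

The lower bound comes from the Ahlfors–Grunsky function [AG]. Hedenmalm [H2] uses the same lattice of critical points, and a circular comparison cell, for the zero packing problem associated with $\Sigma^2$. The construction in Section 5 is a version of the periodization idea of [AIPP, IK] that does not increase the Bloch norm.

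## 2. Preliminaries

For real functions $\Phi$, write

$$D\Phi=(1-|z|^2)^2\partial\bar\partial\Phi,\qquad|\nabla\Phi|=(1-|z|^2)|\partial\Phi|.$$

These are the Laplacian and the length of the gradient in the metric of curvature $-1$. They are invariant under automorphisms of $\mathbb D$, and $D(h\circ\Phi)=h'(\Phi)D\Phi+h''(\Phi)|\nabla\Phi|^2$.

With $dA$ denoting Euclidean area, put

$$G_rw=\frac1\pi\int_{|z|<r}w(z)\log\frac{r^2}{|z|^2}\,\frac{dA}{(1-|z|^2)^2}.$$

Green's formula reads

$$m_r\Phi-\Phi(0)=G_r(D\Phi).\tag{4}$$

For $b\in\mathcal K$, let $u=u_b=(1-|z|^2)^2|b'|^2\le1$. Then (4) gives

$$G_r1=L(r),\qquad G_ru=m_r|b|^2.$$

If $\gamma$ is an automorphism of $\mathbb D$, then $b\circ\gamma-b(\gamma(0))$ belongs to $\mathcal K$, and its associated function is $u\circ\gamma$. The class $\mathcal K$ is compact under locally uniform convergence.

The first lemma is a variant of [IK, Lemma 1.2].

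**Lemma 1.** Let $w$ be real, bounded and continuous, and let $0<s<1$. If $G_s(w\circ\gamma)\le cL(s)$ for every automorphism $\gamma$, then

$$G_rw\le cL(r)+2L(s)\|w\|_\infty\qquad(0<r<1).$$

*Proof.* Define $\mathsf M_\rho w(a)=m_\rho(w\circ\gamma)$ and $\mathsf G_\rho w(a)=G_\rho(w\circ\gamma)$, where $\gamma(0)=a$. These operators are convolutions with compactly supported radial measures on the hyperbolic plane, so they commute. On smooth functions, $\mathsf M_\rho-I=\mathsf G_\rho D$ by (4). Hence

$$\mathsf G_r(\mathsf M_\rho-I)=\mathsf G_\rho(\mathsf M_r-I),$$

and this extends to continuous functions by approximation. Therefore $|G_r(\mathsf M_\rho w-w)|\le2L(\rho)\|w\|_\infty$. The function $\mathsf G_sw/L(s)$ is at most $c$, and it is an average of the functions $\mathsf M_\rho w$ with $\rho<s$. The claim follows. ∎

The second lemma adds a weight to the classical differential inequality method for integral means (see [P, Chapter 8]).

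**Lemma 2.** Let $b\in\mathcal K$, $\tau\ne0$ and $\Lambda>0$. Suppose that a bounded real function $\chi\in C^2(\mathbb D)$ satisfies

$$u+D\chi+|\tau||\nabla\chi|+\tfrac14|\tau|^2|\nabla\chi|^2\le\Lambda.$$

Then $\beta_b(\tau)\ge0$ and $\beta_b(\tau)(1+\beta_b(\tau))\le\frac14\Lambda|\tau|^2$.

*Proof.* Subharmonicity gives $\beta_b(\tau)\ge0$. Define $\alpha>0$ by $\alpha(1+\alpha)=\frac14\Lambda|\tau|^2$, and set

$$H=\exp\big(\operatorname{Re}(\tau b)+\tfrac14|\tau|^2\chi\big).$$

Since $|\nabla\operatorname{Re}(\tau b)|=\frac12|\tau|\sqrt u$ and $u\le1$, the hypothesis gives $DH\le\alpha(1+\alpha)H$. The radial function $X(r)=m_rH$ satisfies the same inequality.

The radial function

$$J(z)=\frac1{2\pi}\int_0^{2\pi}\Big(\frac{|e^{i\theta}-z|^2}{1-|z|^2}\Big)^\alpha d\theta$$

satisfies $DJ=\alpha(1+\alpha)J$ and $J(0)=1$. Thus $r(X'J-XJ')$ vanishes at $r=0$ and is nonincreasing. It follows that

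$$X(r)\le X(0)J(r)\le X(0)\Big(\frac{1+r}{1-r}\Big)^\alpha.$$

Since $\chi$ is bounded, $\beta_b(\tau)\le\alpha$. ∎

## 3. The upper bounds in Theorem A

### Bonk's inequality

Fix $b\in\mathcal K$. For $a\in\mathbb D$, choose an automorphism $\gamma$ with $\gamma(0)=a$, and write

$$(b\circ\gamma)'(z)=q_0+q_1z+\cdots.$$

Then $u(a)=|q_0|^2$. Put $v(a)=|q_1|^2$, which does not depend on the choice of $\gamma$. Expanding $u\circ\gamma=(1-|z|^2)^2|q_0+q_1z+\cdots|^2$ at $0$ gives

$$Du=v-2u,\qquad|\nabla u|^2=uv.\tag{5}$$

Set

$$U(t)=\tfrac{27}4t(1-t)^2,\qquad W(t)=\tfrac{27}4(1-t)^2(1-3t)^2.$$

The function $U$ is an increasing bijection from $[0,\frac13]$ to $[0,1]$. Define $t=t(z)\in[0,\frac13]$ by $u(z)=U(t)$. Also let $b_0(z)=\frac{3\sqrt3}4z^2$, which belongs to $\mathcal K$.

**Lemma 3 (Bonk).** We have $v\le W(t)$ on $\mathbb D$. If equality holds at a point where $u<1$, then $b=e^{i\theta}b_0\circ\gamma+\mathrm{const}$ for some real $\theta$ and some automorphism $\gamma$.

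*Proof.* At a point where $u=1$, the gradient of $u$ vanishes, so $v=0$ by (5).

Now suppose $u(a)=U(t)<1$. Put $x=\sqrt t$ and $c=\frac{3\sqrt3}2$. After composing $b$ with an automorphism and multiplying by a unimodular constant, we may assume that $a=x$ and that $q_0,q_1\ge0$ for $\gamma(z)=(z+x)/(1+xz)$.

The function $g=b'/c$ maps the disk $|z|<1/\sqrt3$ into itself. It fixes $x$, because $(1-t)b'(x)=q_0=cx(1-t)$. Hence $|g'(x)|\le1$ by Schwarz's lemma. On the other hand,

$$q_1=(1-t)^2b''(x)-2x(1-t)b'(x)=c(1-t)\big[(1-t)g'(x)-2t\big].$$

So $g'(x)$ is real and $0\le q_1\le c(1-t)(1-3t)$, which is the required inequality. Equality forces $g'(x)=1$, and then $g$ is the identity. ∎

### The main identity

Define $\phi$ on $[0,1]$ by

$$\phi(U(t))=\frac34\log\frac1{1-t}-\frac{27}{16}t^2,\qquad0\le t\le\tfrac13.$$

Since $U'(t)=\frac{27}4(1-t)(1-3t)$, differentiation gives

$$\phi'(U(t))=\frac{2-3t}{18(1-t)^2},\qquad\phi''(U(t))=\frac2{243(1-t)^4}.$$

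Both expressions are continuous up to $t=\frac13$, so $\phi\in C^2[0,1]$. Also

$$0\le\phi\le\phi(1)=\tfrac34\log\tfrac32-\tfrac3{16}<0.117.$$

**Proposition 4.** For every $b\in\mathcal K$,

$$u+D(\phi\circ u)=\frac34-E_b,\qquad\text{where}\quad E_b=\frac{W(t)-v}{9(1-t)}\in\Big[0,\frac34\Big].\tag{6}$$

*Proof.* By (5),

$$D(\phi\circ u)=\big(\phi'(u)+u\phi''(u)\big)v-2u\phi'(u)=\frac v{9(1-t)}-\frac34t(2-3t).$$

Therefore

$$u+D(\phi\circ u)+E_b=\frac34\Big[9t(1-t)^2+(1-t)(1-3t)^2-t(2-3t)\Big].$$

The bracket is identically $1$. The bounds on $E_b$ follow from $0\le v\le W(t)$. ∎

Applying $G_r$ to (6) and using (4), we obtain

$$m_r|b|^2=\tfrac34L(r)-G_rE_b+\phi(u(0))-m_r(\phi\circ u)\le\tfrac34L(r)+0.117.\tag{7}$$

### Strictness

For the function $b_0$ we have $u=U(|z|^2)$ and $v=W(|z|^2)$ on all of $\mathbb D$. As $|z|\to1$, both tend to $0$. Hence $t\to0$ and $E_{b_0}\to\frac34$. Choose $s_0<1$ such that $E_{b_0}>0$ for $|z|>s_0$, and fix $s\in(s_0,1)$.

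We claim that $G_sE_b>0$ for every $b\in\mathcal K$. Otherwise $E_b$ vanishes on $|z|<s$. By (5), $u$ is not identically $1$ there. Lemma 3 then gives $E_b=E_{b_0}\circ\gamma$ for some automorphism $\gamma$. This automorphism must map $\{|z|<s\}$ into $\{|z|\le s_0\}$, which is impossible because it preserves hyperbolic area.

The map $b\mapsto G_sE_b$ is continuous on the compact set $\mathcal K$. Its minimum is therefore $\delta L(s)$ for some $\delta>0$. By invariance, $G_s(E_b\circ\gamma)\ge\delta L(s)$ for all $b$ and $\gamma$. Lemma 1, applied to $-E_b$, gives

$$G_rE_b\ge\delta L(r)-\tfrac32L(s).$$

By (7), $\Sigma_{\mathcal B}^2\le\frac34-\delta$.

### Integral means

By (5) and Lemma 3,

$$|\nabla(\phi\circ u)|=\phi'(u)\sqrt{uv}\le\tfrac38(2-3t)\sqrt t\,(1-3t)\le\tfrac34\sqrt t\,(1-3t)\le\tfrac16.$$

For all real $x$,

$$\frac34+\frac x6+\frac{x^2}{144}\le\frac45\Big(1+\frac{x^2}5\Big).$$

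Indeed, the difference is at least $\frac1{20}-\frac x6+\frac3{20}x^2$, which has negative discriminant. Lemma 2 with $\chi=\phi\circ u$ now gives

$$\beta_b(\tau)\big(1+\beta_b(\tau)\big)\le\frac{|\tau|^2}5\Big(1+\frac{|\tau|^2}5\Big).$$

Hence $\beta_b(\tau)\le|\tau|^2/5$.

## 4. The lower bound in Theorem A

Let $T\subset\mathbb D$ be an equilateral hyperbolic triangle with centre $0$ and angles $\pi/6$. Let $b_*$ map $T$ conformally onto a Euclidean equilateral triangle $T'$, taking vertices to vertices, with $b_*(0)=0$ and $b_*'(0)=1$. By symmetry, $T'$ has centre $0$.

We use two classical facts from [AG]: $b_*$ extends by reflection to a holomorphic function on $\mathbb D$, and the circumradius of $T'$ is $B_*$.

The function $u=(1-|z|^2)^2|b_*'|^2$ is invariant under the symmetries of $T$ and under the group generated by reflections in its sides. We need to locate its maximum. Results of this type appear in [BC]; here is a direct proof.

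**Lemma 5.** We have $u\le u(0)=1$. Thus $b_*\in\mathcal K$.

*Proof.* In this proof all derivatives are Euclidean. Let $k:T'\to T$ be the inverse of $b_*$, and put

$$h=-\tfrac12\log(u\circ k)=\log\frac{|k'|}{1-|k|^2}.$$

Let $Z$ be the vertex set of the planar tiling generated by $T'$. By reflection, $h$ extends smoothly to $\mathbb C\setminus Z$. It is invariant under all symmetries of the tiling and satisfies $\Delta h=4e^{2h}$.

Let $Q$ be the closed triangle $OMP$, where $O$ is a vertex of $T'$, $M$ is the midpoint of an adjacent side, and $P$ is the centre of $T'$. It suffices to show that $h\ge h(P)$ on $Q\setminus\{O\}$.

Choose coordinates with origin $O$ in which the directed sides $OM$, $OP$, $MP$ have unit directions

$$e_1=1,\qquad e_2=e^{i\pi/6},\qquad e_3=i.$$

Each side lies on a line of symmetry of $h$, and all scalar products $e_i\cdot e_j$ lie in $[0,1]$. Let $h_j$ be the derivative of $h$ in direction $e_j$. Since $\Delta h_j=8e^{2h}h_j$, no $h_j$ has a positive local maximum in $\mathbb C\setminus Z$.

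We first examine $h$ near $O$. Composing $k$ with a disk automorphism does not change $h$, so we may assume $k(O)=0$. Then $k$ maps a sector of angle $\pi/3$ to a sector of angle $\pi/6$ near $0$. By reflection, $k(w)=w^{1/2}\kappa(w^3)$, with $\kappa$ holomorphic and nonzero near $0$. With $c=|\kappa(0)|^2$, this gives

$$\operatorname{grad}h(w)=\Big(-\frac1{2|w|}+\frac c{1-c|w|}\Big)\frac w{|w|}+O(|w|^2).$$

Since $e_j\cdot w\ge0$ on $Q$, we have $\limsup h_j(w)\le0$ as $w\to O$ in $Q$.

Suppose that $\mu=\max_j\sup_{Q\setminus\{O\}}h_j$ is positive. Then $\mu=h_j(w_0)$ for some $j$ and some $w_0\in Q\setminus\{O\}$. The point $w_0$ cannot be interior to $Q$. It is neither $M$ nor $P$, where the gradient vanishes by symmetry. So it lies in the relative interior of a side, say with direction $e_i$.

On that side, $\operatorname{grad}h=h_ie_i$. Hence $\mu=h_i(w_0)\,e_i\cdot e_j$, which forces $h_i(w_0)=\mu$. But $h_i$ is even under reflection in that side. It therefore has a positive local maximum at $w_0$, a contradiction.

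Thus $h_1\le0$ and $h_3\le0$ on $Q\setminus\{O\}$. From any point of this set, move horizontally to the side $MP$ and then vertically to $P$. Along this path $h$ does not increase, so $h\ge h(P)$. ∎

The triangle $T$ has hyperbolic area $\pi/2$, so $\int_T(1-|z|^2)^{-2}dA=\pi/8$. The hyperbolic mean of $u$ over $T$ is therefore

$$\bar u=\frac8\pi\int_T|b_*'|^2\,dA=\frac8\pi\cdot\frac{3\sqrt3}4B_*^2=\frac{6\sqrt3}\pi B_*^2.$$

The reflection group of $T$ has a torsion-free, orientation-preserving subgroup $\Gamma_0$ of finite index. The function $u-\bar u$ has mean zero on the compact surface $\mathbb D/\Gamma_0$. Hence $u-\bar u=D\chi$ for a smooth $\Gamma_0$-invariant function $\chi$, which is necessarily bounded. By (4),

$$m_r|b_*|^2=\bar u\,L(r)+O(1).$$

So $\Sigma_{\mathcal B}^2\ge\sigma^2(b_*)=\bar u=0.73653\ldots$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

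### A construction that stays in the unit ball

Let $b=\sum_{n\ge1}b_nz^n\in\mathcal K$, and let $N\ge2$ be an integer. Put $\varepsilon=1/(N-1)$ and $\rho=e^{-\varepsilon}$. Define $p$ by

$$p(0)=0,\qquad p'(z)=z^2\rho\,b'(\rho z).$$

**Lemma 6.** For all unimodular constants $\omega_k$, the function

$$F(z)=\sum_{k\ge0}\omega_k\,p(z^{N^k})$$

belongs to $\mathcal K$.

*Proof.* Write $|z|=e^{-y}$ and $y_k=N^ky$. The Bloch condition on $b$ says that $|zb'(z)|\le1/(2\sinh y)$. Since $(\sinh x)/x$ is increasing and $e^x\ge1+x$,

$$(1-|z|^2)|F'(z)|\le\sum_{k\ge0}\frac{N^ke^{-2y_k}\sinh y}{\sinh(y_k+\varepsilon)}\le\sum_{k\ge0}\frac{y_k}{(y_k+\varepsilon)(1+y_k)^2}.$$

For $x>0$ we have $(1+(N-1)x)(1+x)\ge1+Nx$. Consequently,

$$\frac x{(x+\varepsilon)(1+x)^2}\le\frac{(N-1)x}{(1+x)(1+Nx)}=\frac1{1+x}-\frac1{1+Nx}.$$

The resulting sum telescopes to $1/(1+y)\le1$. ∎

In what follows, norms and unlabelled integrals refer to normalized arc length on the unit circle.

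The coefficient of $z^{n+2}$ in $p$ is $\frac n{n+2}b_n\rho^n$. We have $1-(\frac n{n+2})^2\le\frac4{n+1}$ and

$$\sum_n\frac{|b_n|^2}{n+1}=\int_0^1 2r\,m_r|b|^2\,dr\le\int_0^1 2rL(r)\,dr=1.$$

Hence

$$m_\rho|b|^2-4\le\|p\|_2^2\le m_\rho|b|^2\le L(\rho).\tag{8}$$

The inequalities $1/x\le(1-e^{-x})^{-1}\le1+1/x$, with $x=2\varepsilon$, give

$$\log N-\log4\le L(\rho)\le\log N.\tag{9}$$

Finally, put $S_n(\zeta)=\sum_{k<n}\omega_kp(\zeta^{N^k})$ and $r_n=\exp(-N^{-n})$. The function $p$ is Lipschitz on $\overline{\mathbb D}$ and vanishes at $0$. Therefore

$$\sup_{|\zeta|=1}|F(r_n\zeta)-S_n(\zeta)|=O(1),\qquad L(r_n)=n\log N+O(1),\tag{10}$$

with constants independent of $n$ and of the $\omega_k$.

### Proof of (2)

Lemma 1, applied to $u$, gives $\sigma^2(b)\le\max_{f\in\mathcal K}m_s|f|^2/L(s)$ for every $s$. This is the lower bound.

For the upper bound, choose signs $\omega_k=\pm1$ successively so that $\|S_{k+1}\|_2^2\ge\|S_k\|_2^2+\|p\|_2^2$. By Lemma 6 and (10),

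$$\Sigma_{\mathcal B}^2\ge\sigma^2(F)\ge\|p\|_2^2/\log N.$$

Thus (8) gives $m_\rho|b|^2\le\Sigma_{\mathcal B}^2\log N+4$.

Given $r=e^{-y}$, take $N=1+\lceil1/y\rceil$. Then $\rho\ge r$ and $N\le2+1/y\le4/(1-r^2)$. Therefore

$$m_r|b|^2\le m_\rho|b|^2\le\Sigma_{\mathcal B}^2L(r)+\log4+4,$$

which proves (2).

### The lower bound in (3)

Since $\beta_b\ge0$, we may assume $0<|\tau|\le1$. Choose $N$ with $3/|\tau|\le\log N\le4/|\tau|$. By (2), we can choose $b$ with $m_\rho|b|^2\ge\Sigma_{\mathcal B}^2L(\rho)$. Then (8) and (9) give

$$\|p\|_2^2\ge\Sigma_{\mathcal B}^2\log N-6.$$

We have $|p'(z)|\le\rho/(1-\rho^2|z|^2)$ and $m_r|p|^2\le\|p\|_2^2$. Green's formula therefore gives

$$\|p\|_4^4=\frac4\pi\int_{\mathbb D}|p|^2|p'|^2\log\frac1{|z|^2}\,dA\le4\|p\|_2^2L(\rho)\le4(\log N)^2.$$

Put $\ell=\int\log(1+\frac14|\tau p|^2)$. Using $\log(1+x)\ge x-x^2/2$, we obtain

$$\frac\ell{\log N}\ge\frac14\Sigma_{\mathcal B}^2|\tau|^2-\frac{3|\tau|^2}{2\log N}-\frac{|\tau|^4\log N}8\ge\frac14\Sigma_{\mathcal B}^2|\tau|^2-|\tau|^3.$$

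It remains to choose the $\omega_k$ so that $\beta_F(\tau)\ge\ell/\log N$. By Parseval's identity for $e^{\omega a/2}$, the mean of $|e^{\omega a}|$ over $|\omega|=1$ is at least $1+|a|^2/4$.

Fix $\omega_0,\dots,\omega_{j-1}$, and average $\int|e^{\tau S_n}|$ over $\omega_j,\dots,\omega_{n-1}$. The result is at least

$$\int|e^{\tau S_j(\zeta)}|\prod_{k=j}^{n-1}\Big(1+\tfrac14|\tau p(\zeta^{N^k})|^2\Big)\ \ge\ e^{(n-j)\ell},$$

by Jensen's inequality and $\int S_j=0$. So some choice of $\omega_j,\dots,\omega_{n-1}$ gives $\int|e^{\tau S_n}|\ge e^{(n-j)\ell}$.

Make such choices successively on blocks $n_i\le k<n_{i+1}$ with $n_{i+1}/n_i\to\infty$. By (10), the resulting function $F\in\mathcal K$ satisfies $\beta_F(\tau)\ge\ell/\log N$.

### The upper bound in (3)

Let $b\in\mathcal K$, $w=u-\Sigma_{\mathcal B}^2$ and $0<\eta\le1$. Using the heat semigroup of the hyperbolic plane, define

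$$\chi=\int_0^\infty e^{-\eta s}e^{sD}w\,ds.$$

This function is smooth and satisfies

$$D\chi=\eta\chi-w,\qquad|\chi|\le1/\eta.$$

We claim that $\chi\le6$, independently of $\eta$. Fix an automorphism $\gamma$ and let $X(r)=m_r(\chi\circ\gamma)$. By (2), $G_r(w\circ\gamma)\le6$. So (4) gives

$$X(r)\ge X(0)-6+\eta\,G_r(\chi\circ\gamma).\tag{11}$$

Here $G_r(\chi\circ\gamma)$ is the integral of $X$ over $[0,r]$ against a positive measure of mass $L(r)$.

Suppose that $d=X(0)-6>0$. By (11), $X$ cannot have a first zero, so $X>0$. Then (11) gives $X\ge d$, and using it once more gives $X(r)\ge\eta dL(r)$. This contradicts the boundedness of $\chi$. Since $\gamma(0)$ is arbitrary, the claim follows.

Now set $Y=7-\chi$. Then $1\le Y\le8/\eta$ and $|DY|\le2$. It follows that

$$|\nabla Y|\le C_1Y$$

with an absolute constant $C_1$. To see this, move the point in question to $0$. On $|z|<\frac12$, write $Y$ as its positive Poisson integral plus a Green potential. The potential and its gradient are bounded by an absolute constant. Harnack's inequality bounds the gradient of the Poisson integral at $0$ by a constant times its value there. Since $Y(0)\ge1$, the estimate follows.

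For $0<|\tau|\le1/(2C_1)$, take $\eta=2C_1|\tau|$. The quantity $x=|\tau||\nabla\chi|$ satisfies $x\le\eta Y/2\le4$, so $x+x^2/4\le\eta Y$. Hence

$$u+D\chi+x+\tfrac14x^2\le\Sigma_{\mathcal B}^2+\eta\chi+\eta Y=\Sigma_{\mathcal B}^2+14C_1|\tau|.$$

Lemma 2 gives

$$\beta_b(\tau)\le\tfrac14\Sigma_{\mathcal B}^2|\tau|^2+\tfrac72C_1|\tau|^3.$$

For $|\tau|>1/(2C_1)$, the same bound follows from $\beta_b(\tau)\le|\tau|^2/5$. This completes the proof of Theorem B. ∎

## References

[AG] L. V. Ahlfors, H. Grunsky, *Über die Blochsche Konstante*, Math. Z. 42 (1937), 671–673.

[AIPP] K. Astala, O. Ivrii, A. Perälä, I. Prause, *Asymptotic variance of the Beurling transform*, Geom. Funct. Anal. 25 (2015), 1647–1687.

[B] M. Bonk, *Extremalprobleme bei Bloch-Funktionen*, Dissertation, TU Braunschweig, 1988.

[BC] M. Bonk, W. Cherry, *Metric distortion and triangle maps*, Ann. Acad. Sci. Fenn. Math. 24 (1999), 489–510.

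[H1] H. Hedenmalm, *Bloch functions, asymptotic variance, and geometric zero packing*, Amer. J. Math. 142 (2020); arXiv:1602.03358.

[H2] H. Hedenmalm, *Geometric folding and maximal asymptotic variance*, arXiv:2611.09697 (2026).

[IK] O. Ivrii, I. Kayumov, *Makarov's principle for the Bloch unit ball*, Sb. Math. 208 (2017), 399–412; arXiv:1605.00246.

[L] T. Lyons, *A synthetic proof of Makarov's law of the iterated logarithm*, Bull. London Math. Soc. 22 (1990), 159–162.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
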